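\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\co}{\mathcal O}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title{Cyclic shifts and cocenters of $0$-Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, case-free proof of He's basis theorems for the twisted
cocenter and center of a finite $0$-Hecke algebra. The proof includes the
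part of the Geck--Pfeiffer theorem on which these results depend.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} Let $(W,S)$ be a finite Coxeter system and $\delta$ an
automorphism of $W$ preserving $S$. At a nonzero parameter, the
$\delta$-cocenter of the Hecke algebra of $W$ has one basis element for each
$\delta$-conjugacy class \cite{GP93,GKP}. At parameter zero a finer index set
is needed. Let $H_0$ be the $0$-Hecke algebra, with standard basis
$\{t_w\}_{w\in W}$. Let $\Gamma_\delta$ be the set of pairs $(J,C)$ with
$J=\delta(J)\subseteq S$ and $C$ an elliptic $\delta$-conjugacy class of
$W_J$, and let $C_{\min}$ be the set of shortest elements of $C$. He proved
the following result over $\CC$ \cite[Theorem 5.5]{He15}. We allow any
commutative ring of coefficients.

\begin{thm*}
For $(J,C)\in\Gamma_\delta$, all the $t_w$ with $w\in C_{\min}$ have the same
image $t_{(J,C)}$ in the $\delta$-cocenter of $H_0$. These images form a
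basis of the $\delta$-cocenter.
\end{thm*}

\subsection{} In \cite{He15}, linear independence is deduced from the basis
theorem at nonzero parameters and from the non-fusion of elliptic classes,
which rests on a case-by-case analysis. He and Nie \cite[\S2]{HN15} gave a
more direct argument, written for affine Weyl groups but valid for finite
Coxeter groups as well. It uses a partial order on cyclic shift classes and
the existence of a greatest class below each element
\cite[Proposition 6.2]{He15}.

Both proofs quote the hardest step, namely the theorem of Geck and Pfeiffer
and its twisted form \cite{GP93,GP00,GKP,He07}: cyclic shifts take every
element to a shortest element of its class, and they connect all the shortest
elements of an elliptic class. This was first checked type by type. The
uniform proof of He and Nie \cite[\S\S1--4]{HN12}, developed further by Malten
\cite{Mal}, combines a gradient flow, a length formula, and an induction over
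parabolic subgroups with varying twists.

\subsection{} The proof given here assumes only textbook facts on Coxeter
groups. Call a cyclic shift class \emph{terminal} if no cyclic shift leads out
of it. The terminal classes span the cocenter for formal reasons. They are
independent because the indicator function of the elements lying above a
terminal class in the Bruhat order is a trace.

To identify the terminal classes, we let $\sigma=w\delta$ act on the
reflection representation and iterate the linear map $2+\sigma$. Each terminal
class in the $\delta$-conjugacy class of $w$ gives a cone stable under this
map. If $\sigma$ fixes no nonzero vector, a high power of $2+\sigma$ moves a
generic segment off the boundary of that cone, so there can be only one such
cone. This replaces the flow, the length formula and the induction. The
generic Hecke algebra, non-fusion and the partial order on classes are not
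used.

\subsection{} Several ingredients come from earlier work. Viewing conjugates
as chambers, and pushing them towards the eigenspace with the smallest angle,
are ideas of \cite{HN12}. Our iteration is a discrete substitute for the flow
used there, and Lemma \ref{cone}(2) is a form of the wall-crossing criterion
in \cite[\S1]{HN12}. Terminal classes appear in \cite[\S3.2]{GP00}. Lemma
\ref{rotate} is the usual rotation of a reduced word; see \cite[\S4]{Mar} for
its version in terms of galleries. The Bruhat order computation in Lemma
\ref{trace} is adapted from the proofs of
\cite[Lemma 4.2 and Proposition 6.2]{He15}. To my knowledge, the new points
are the argument with $2+\sigma$ and the use of that computation to write down
traces directly.

\subsection{} Section 1 fixes notation. Section 2 contains the geometric
argument, and Section 3 deduces the parameterization of terminal classes. The
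theorem above is proved in Section 4. In Section 5 we read off He's basis of
the center from the same traces.

\section{Finite Coxeter groups}

\subsection{}\label{basic} Let $\ell$ be the length function and $\le$ the
Bruhat order. For $s\in S$ and $w\in W$, put $s*w=\max\{w,sw\}$ and
$w*s=\max\{w,ws\}$. We use two standard facts. The first is a form of the
exchange condition \cite[Lemma 1.2.6]{GP00}, and the second follows from the
subword and lifting properties \cite[\S2.2]{BB}.

\smallskip
(a) If $\ell(sw\delta(s))\le\ell(w)$ and $sw\delta(s)\ne w$, then $sw<w$ or
$w\delta(s)<w$.

(b) We have $x\le s*w$ if and only if $x\le w$ or $sx\le w$. Likewise,
$x\le w*s$ if and only if $x\le w$ or $xs\le w$.

\subsection{}\label{shift} The $\delta$-conjugacy class of $w$ is
$\co=\{x^{-1}w\delta(x);\,x\in W\}$. It is \emph{elliptic} if it meets no
$W_J$ with $J=\delta(J)\subsetneq S$. Let $\co_{\min}$ be the set of its
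shortest elements, and $W_{\delta,\min}$ the union of all the sets
$\co_{\min}$. Let $\supp_\delta(w)$ be the smallest $J=\delta(J)\subseteq S$
with $w\in W_J$.

We write $w\xrightarrow{s}w'$, and call this step a \emph{cyclic shift}, if
$w'=sw\delta(s)$ and $\ell(w')\le\ell(w)$. The length-preserving cyclic shifts
generate an equivalence relation $\approx_\delta$. A $\approx_\delta$-class
$\Sigma$ is \emph{terminal} if $w\in\Sigma$ and $w\xrightarrow{s}w'$ imply
$w'\in\Sigma$. Clearly each $\co_{\min}$ is a union of terminal classes.

If $w\xrightarrow{s}w'\ne w$, then $s\in\supp_\delta(w)$ by
\S\ref{basic}(a). Hence $\supp_\delta$ is constant on
$\approx_\delta$-classes. For the same reason, if $J=\delta(J)$, the terminal
classes of $W_J$ are exactly the terminal classes of $W$ contained in $W_J$.

\begin{lem}\label{rotate}
Let $\Sigma$ be terminal and $y\in\Sigma$. If $a\in W$ satisfies
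$\ell(y)=\ell(a)+\ell(a^{-1}y)$, then $a^{-1}y\delta(a)\in\Sigma$.
\end{lem}

\begin{proof}
Take a reduced word $s_1\cdots s_n$ for $y$ that begins with a reduced word
for $a$. The element $s_2\cdots s_n\delta(s_1)$ is a cyclic shift of $y$, so
it lies in $\Sigma$. It therefore has length $n$, and the new word is reduced.
Repeat this $\ell(a)$ times in all.
\end{proof}

\subsection{}\label{geom} Let $V$ be the real reflection representation, with
invariant inner product $(\,,)$ and basis of simple roots
$\{\alpha_s\}_{s\in S}$. Let $D$ be the open fundamental chamber. The rule
$\delta\alpha_s=\alpha_{\delta(s)}$ defines an isometry of $V$ that preserves
$D$ and satisfies $\delta w\delta^{-1}=\delta(w)$.

We recall three facts from \cite[Chapter 1]{Hu}. The chambers $xD$ and $x'D$
are separated by exactly $\ell(x^{-1}x')$ reflecting hyperplanes. We have
$ws>w$ if and only if the root $w\alpha_s$ is positive. Finally, each
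$W$-orbit in $V$ meets $\overline D$ in a single point, and the stabilizer of
that point is generated by the simple reflections fixing it.

\section{The cone of a terminal class}

\subsection{} Fix a $\delta$-conjugacy class $\co$ and an element $w\in\co$.
Define operators on $V$ by
\[
\sigma=w\delta,\qquad B=2+\sigma .
\]
The isometry $\sigma$ permutes the roots, so it has finite order. For an
eigenvalue $\mu$ of $\sigma$ we have $|2+\mu|^2=5+4\re\mu$. In particular, $B$
is invertible. For a root $\alpha$ and $p\in V$, put
\[
Q_\alpha(p)=(\alpha,p)^2-(\alpha,\sigma p)(\alpha,\sigma^{-1}p).
\]

For $x\in W$, put $w_x=x^{-1}w\delta(x)$. Then $x^{-1}\sigma x=w_x\delta$ and
$\sigma xD=xw_xD$. To a terminal class $\Sigma\subseteq\co$ we attach
\[
\Omega_\Sigma=\bigcup_{x\in W,\ w_x\in\Sigma}x\overline D .
\]
This is a closed cone, not necessarily convex, with nonempty interior.

\begin{lem}\label{cone}
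Let $\Sigma\subseteq\co$ be terminal. Then

(1) $B\Omega_\Sigma\subseteq\Omega_\Sigma$.

(2) For each boundary point $p$ of $\Omega_\Sigma$, there is a root $\alpha$
with $\sigma\alpha\ne-\alpha$ and $Q_\alpha(p)\le0$.
\end{lem}

\begin{proof}
(1) Let $u\in xD$ with $w_x\in\Sigma$, and suppose that $Bu$ lies in an open
chamber $xaD$. Such points $u$ are dense in $\Omega_\Sigma$, so it is enough
to treat them. Since $\sigma u\in xw_xD$, a root that is positive on both $xD$
and $xw_xD$ is positive at $Bu=2u+\sigma u$. Thus no reflecting hyperplane
separates $xaD$ from both $xD$ and $xw_xD$. Counting hyperplanes gives
$\ell(w_x)=\ell(a)+\ell(a^{-1}w_x)$. By Lemma \ref{rotate},
$w_{xa}=a^{-1}w_x\delta(a)\in\Sigma$. So $Bu\in\Omega_\Sigma$.

(2) Write $p=x_0e$ with $e\in\overline D$ and $w_{x_0}\in\Sigma$, and let
$W_J$ be the stabilizer of $e$. The closed chambers containing $p$ are the
$x\overline D$ with $x\in x_0W_J$. They cover a neighborhood of $p$, so they
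do not all lie in $\Omega_\Sigma$. Hence there are $x\in x_0W_J$ and $s\in J$
such that $y=w_x$ lies in $\Sigma$ and $w_{xs}=sy\delta(s)$ does not.

As $\Sigma$ is terminal, $\ell(sy\delta(s))=\ell(y)+2$. Thus $y\delta(s)>y$
and $sy>y$, which says that both roots $(y\delta)^{\pm1}\alpha_s$ are
positive. Put $\alpha=x\alpha_s$. Then $\alpha$ and
$\sigma^{\pm1}\alpha=x(y\delta)^{\pm1}\alpha_s$ are all positive on $xD$, so
$\sigma\alpha\ne-\alpha$. Since $p=xe$, we have $(\alpha,p)=0$ and
$(\alpha,\sigma^{\mp1}p)=(\sigma^{\pm1}\alpha,p)\ge0$. Therefore
$Q_\alpha(p)\le0$.
\end{proof}

\subsection{} The next lemma is pure linear algebra.

\begin{lem}\label{positive}
Suppose that $\sigma$ fixes no nonzero vector, and let $\alpha$ be a root with
$\sigma\alpha\ne-\alpha$. There is a subspace $K_\alpha\subseteq V$ of
codimension $2$ with the following property: if $P\subseteq V$ is compact and
disjoint from $K_\alpha$, then $Q_\alpha>0$ on $B^nP$ for all large $n$.
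\end{lem}

\begin{proof}
Decompose $(\alpha,\cdot)=\sum_\mu f_\mu$ according to the eigenvalues $\mu$
of $\sigma$. Here $f_\mu:V\to\CC$ is $\RR$-linear,
$f_\mu\circ\sigma=\mu f_\mu$ and $f_{\bar\mu}=\overline{f_\mu}$. Among the
eigenvalues with $f_\mu\ne0$, choose one, $\lambda$, with the largest real
part. By assumption $\lambda\ne1$. Also $\lambda\ne-1$, since otherwise
$(\alpha,\cdot)=f_{-1}$ and $\sigma\alpha=-\alpha$. So $\lambda$ is not real.
The image of $f_\lambda$ is nonzero and stable under multiplication by
$\lambda$, hence equals $\CC$. Take $K_\alpha=\ker f_\lambda$.

Put $r=|2+\lambda|$ and $z=2(2+\lambda)^nf_\lambda(p)$. We have $|2+\mu|<r$
for every $\mu\ne\lambda,\bar\lambda$ with $f_\mu\neq0$. So, as $n\to\infty$,
uniformly for $p\in P$ and $k\in\{0,\pm1\}$,
\[
(\alpha,\sigma^kB^np)=\sum_\mu\mu^k(2+\mu)^nf_\mu(p)=\re(\lambda^kz)+o(r^n).
\]
Since $|\lambda|=1$, we have
$(\re z)^2-\re(\lambda z)\re(\lambda^{-1}z)=(\im\lambda)^2|z|^2$. Therefore
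\[
r^{-2n}Q_\alpha(B^np)\longrightarrow4(\im\lambda)^2|f_\lambda(p)|^2
\]
uniformly on $P$. The limit is continuous and positive on the compact set $P$,
and the lemma follows.
\end{proof}

\begin{prop}\label{full}
Let $\Sigma\subseteq\co$ be a terminal class with $\supp_\delta(\Sigma)=S$.
Then $\co$ is elliptic and $\Sigma=\co_{\min}$.
\end{prop}

\begin{proof}
We first show that

\smallskip
(a) $\sigma$ fixes no nonzero vector.
\smallskip

Otherwise, choose $u\in\Omega_\Sigma$ whose orthogonal projection $p$ to the
fixed space of $\sigma$ is nonzero. Then $3^{-n}B^nu\to p$, so
$p\in\Omega_\Sigma$ by Lemma \ref{cone}(1). Write $p=xe$ with
$e\in\overline D$ and $w_x\in\Sigma$. Then $w_x\delta e=e$. Both $e$ and
$\delta e$ lie in $\overline D$, so $\delta e=e$ and $w_xe=e$. Hence
$w_x\in W_J$, where $J=\{s\in S;\,se=e\}$ is $\delta$-stable, and $J\neq S$
because $e\ne0$. This contradicts $\supp_\delta(\Sigma)=S$ and proves (a).

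Suppose that some $w_x$ lies in $W_J$ with $J=\delta(J)\subsetneq S$. Define
$e\ne0$ by $(\alpha_s,e)=0$ for $s\in J$ and $(\alpha_s,e)=1$ for $s\notin J$.
Then $w_x\delta$ fixes $e$, so $\sigma$ fixes $xe$, contrary to (a). Thus
$\co$ is elliptic.

Since $\co_{\min}$ is a union of terminal classes, it remains to show that

\smallskip
(b) every terminal class $\Sigma'\subseteq\co$ equals $\Sigma$.
\smallskip

Consider the finitely many subspaces $K_\alpha$ of Lemma \ref{positive}.
Choose $u\in\Omega_\Sigma$ outside all of them, and then $v\in\Omega_{\Sigma'}$
outside all the hyperplanes $K_\alpha+\RR u$. The segment $[u,v]$ meets no
$K_\alpha$. By Lemmas \ref{positive} and \ref{cone}(2), for large $n$ the
segment $B^n[u,v]$ misses the boundary of $\Omega_\Sigma$. By Lemma
\ref{cone}(1), it starts in $\Omega_\Sigma$ and ends in $\Omega_{\Sigma'}$.
Thus $\Omega_{\Sigma'}$ meets the interior of $\Omega_\Sigma$. The two cones
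then share a chamber, so $\Sigma'=\Sigma$.
\end{proof}

\begin{example}
Let $W=S_3$, $S=\{s,s'\}$, $\delta=\mathrm{id}$ and $w=s$. Then $\co$ contains
two terminal classes, $\{s\}$ and $\{s'\}$, with cones
$\pm(\overline D\cup s\overline D)$. Here $\sigma$ fixes a line. The
corresponding form $f_1$ is real, and no segment from one cone to the other
avoids its kernel. This shows why (a) is needed for (b).
\end{example}

\section{Parameterization of terminal classes}

\subsection{} We now recover the description of
$W_{\delta,\min}/{\approx_\delta}$ in \cite[Corollary 3.2]{He15}, together
with the part of the Geck--Pfeiffer theorem recalled in the introduction.

\begin{prop}\label{param}
The terminal classes are exactly the $\approx_\delta$-classes in
$W_{\delta,\min}$. The map $(J,C)\mapsto C_{\min}$ is a bijection from
$\Gamma_\delta$ onto the set of these classes.
\end{prop}

\begin{proof}
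Let $\Sigma$ be terminal and $J=\supp_\delta(\Sigma)$. By \S\ref{shift}, we
may apply Proposition \ref{full} to $W_J$. This gives $\Sigma=C_{\min}$ with
$(J,C)\in\Gamma_\delta$. Conversely, let $(J,C)\in\Gamma_\delta$. Then
$C_{\min}$ contains a terminal class of $W_J$, whose $\delta$-support is $J$
because $C$ is elliptic. By Proposition \ref{full}, this class is all of
$C_{\min}$. It determines $J$, and hence $C$. So the map is a bijection onto
the set of terminal classes.

It remains to check that $C_{\min}\subseteq W_{\delta,\min}$. Any
$\delta$-conjugate in $W$ of an element of $C$ has the form
$xy\delta(x)^{-1}$, with $y\in C$ and $x$ shortest in $xW_J$. Its length is at
least $\ell(xy)-\ell(x)=\ell(y)$, as required.
\end{proof}

\section{Cocenters of $0$-Hecke algebras}

\subsection{} Let $R$ be a commutative ring. The algebra $H_0$ is the free
$R$-module on $\{t_w\}_{w\in W}$, with $t_xt_y=t_{xy}$ when
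$\ell(xy)=\ell(x)+\ell(y)$ and $t_s^2=-t_s$ for $s\in S$. The elements
$\pi_w=(-1)^{\ell(w)}t_w$ satisfy $\pi_s\pi_w=\pi_{s*w}$ and
$\pi_w\pi_s=\pi_{w*s}$.

Let $\delta$ act by $t_w\mapsto t_{\delta(w)}$, and put
$[h,h']=hh'-h'\delta(h)$. The \emph{$\delta$-cocenter}
$\overline{H_{0,\delta}}$ is the quotient of $H_0$ by the span of all
$[h,h']$. Since
\[
[h_1h_2,h]=[h_1,h_2h]+[h_2,h\delta(h_1)],
\]
this span is also the span of the elements
$[\pi_s,\pi_w]=\pi_{s*w}-\pi_{w*\delta(s)}$. A linear form on
$\overline{H_{0,\delta}}$ is therefore the same as a function $\tau:W\to R$,
giving its values on the $\pi_w$, such that
\[
\tau(s*w)=\tau(w*\delta(s))\qquad\text{for all }s\in S,\ w\in W.
\]
We call such a function a \emph{$\delta$-trace}.

\begin{lem}\label{span}
The image of $\pi_w$ in $\overline{H_{0,\delta}}$ depends only on the
$\approx_\delta$-class $\Sigma$ of $w$; denote it by $\pi_\Sigma$. The
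$\pi_\Sigma$ with $\Sigma$ terminal span $\overline{H_{0,\delta}}$.
\end{lem}

\begin{proof}
Let $w\xrightarrow{s}w'\ne w$. By \S\ref{basic}(a) and symmetry, we may assume
that $y=sw<w$. Then $\pi_w=\pi_{s*y}$ has the same image as
$\pi_{y*\delta(s)}$. Now $y*\delta(s)$ equals $w'$ if $\ell(w')=\ell(w)$, and
equals $y$ if $\ell(w')<\ell(w)$. The first case shows that $\pi_\Sigma$ is
well defined. The second shows that if $\Sigma$ is not terminal, then
$\pi_\Sigma=\pi_{\Sigma'}$ for a class $\Sigma'$ of smaller length. We
conclude by induction on the length.
\end{proof}

\subsection{} For a terminal class $\Sigma$, define
\[
\tau_\Sigma(w)=\begin{cases}
1,&\text{if }x\le w\text{ for some }x\in\Sigma;\\
0,&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{trace}
The function $\tau_\Sigma$ is a $\delta$-trace.
\end{lem}

\begin{proof}
Let $x\in\Sigma$ with $x\le s*w$. If $x\le w$, then $x\le w*\delta(s)$.
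Otherwise $sx\le w$ by \S\ref{basic}(b), and so $sx<x$. Then $sx\delta(s)$ is
a cyclic shift of $x$, hence lies in $\Sigma$, and
$sx\delta(s)\le w*\delta(s)$ by \S\ref{basic}(b). Thus $\tau_\Sigma(s*w)=1$
implies $\tau_\Sigma(w*\delta(s))=1$. The converse follows by exchanging left
and right.
\end{proof}

\begin{thm}\label{main}
For $(J,C)\in\Gamma_\delta$, the image $t_{(J,C)}$ of $t_w$ in
$\overline{H_{0,\delta}}$ is independent of $w\in C_{\min}$. The family
$\{t_{(J,C)}\}_{(J,C)\in\Gamma_\delta}$ is a basis of
$\overline{H_{0,\delta}}$. The $\tau_\Sigma$, for
$\Sigma\in W_{\delta,\min}/{\approx_\delta}$, form a basis of the module of
$\delta$-traces.
\end{thm}

\begin{proof}
Let $\Sigma,\Sigma'$ be terminal with $\ell(\Sigma')\le\ell(\Sigma)$. The form
$\tau_\Sigma$ takes the value $1$ on $\pi_{\Sigma'}$ if $\Sigma'=\Sigma$, and
$0$ otherwise. So the matrix of these values, over all pairs of terminal
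classes ordered by length, is unitriangular. Together with Lemma \ref{span},
this shows that the $\pi_\Sigma$ form a basis of $\overline{H_{0,\delta}}$ and
that the $\tau_\Sigma$ form a basis of its dual. By Proposition \ref{param},
the terminal classes are the sets $C_{\min}$, each occurring once, and
$t_{(J,C)}=\pm\pi_{C_{\min}}$.
\end{proof}

\section{Centers of $0$-Hecke algebras}

\subsection{} The \emph{$\delta$-center} $Z(H_0)_\delta$ consists of the
$h\in H_0$ with $h'h=h\delta(h')$ for all $h'\in H_0$. Let $W_{\delta,\max}$
be the set of elements that are longest in their $\delta$-conjugacy classes.
For $\Sigma\in W_{\delta,\max}/{\approx_\delta}$, let $t_{\le\Sigma}$ be the
sum of the $t_x$ over all $x$ lying below some element of $\Sigma$.

The next result is \cite[Theorem 4.4]{He15}. We derive it by writing out in
coordinates the duality that comes from the Frobenius structure of $H_0$
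\cite{Fa}. Brichard \cite{Br} used this structure to study the center in
type $A$.

\begin{thm}
The $t_{\le\Sigma}$, for $\Sigma\in W_{\delta,\max}/{\approx_\delta}$, form a
basis of $Z(H_0)_\delta$.
\end{thm}

\begin{proof}
Let $w_0$ be the longest element and $\delta'=\Ad(w_0)\circ\delta$. The
involution $y\mapsto yw_0$ reverses length and Bruhat order, and
$sy\delta'(s)w_0=s(yw_0)\delta(s)$; compare \cite[\S2.9]{GKP}. So it induces a
bijection from $W_{\delta',\min}/{\approx_{\delta'}}$ to
$W_{\delta,\max}/{\approx_\delta}$.

Write $h\in H_0$ as $h=\sum_y\tau(y)t_{yw_0}$ for a function $\tau:W\to R$.
The coefficients of $t_{yw_0}$ in $t_sh$ and in $ht_{\delta(s)}$ are
\[
\tau(s*y)-\tau(y)\qquad\text{and}\qquad\tau(y*\delta'(s))-\tau(y),
\]
respectively. Hence $h\in Z(H_0)_\delta$ if and only if $\tau$ is a
$\delta'$-trace. For $\Sigma\in W_{\delta,\max}/{\approx_\delta}$, the element
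$h=t_{\le\Sigma}$ corresponds to $\tau=\tau_{\Sigma w_0}$. Now apply Theorem
\ref{main} to $\delta'$.
\end{proof}

\end{document}
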